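\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\expspace}{\textsc{expspace}}
\newcommand{\slint}{\ensuremath{\mathrm{SL}_{\mathrm{int}}}}
\newcommand{\slconv}{\ensuremath{\mathrm{SL}_{\mathrm{conv}}}}
\newcommand{\replaceall}{\mathsf{replaceAll}}
\newcommand{\reverse}{\mathsf{reverse}}
\newcommand{\indexof}{\mathsf{indexOf}}
\newcommand{\length}{\mathsf{length}}
\newcommand{\substring}{\mathsf{substring}}
\newcommand{\toint}{\mathsf{toInt}}
\newcommand{\fromint}{\mathsf{fromInt}}
\newcommand{\splt}{\mathsf{split}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\ASSERT}[1]{\mathsf{assert}(#1)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\enc}[1]{\langle #1\rangle}
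\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Decision Procedure for String Manipulating Programs with String-Number Conversions,\\ and Its Exact Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Programs that manipulate strings also parse and print numbers. Chen et al.\ (ATVA 2020) showed that path feasibility is decidable in exponential space for straight-line programs with concatenation, replaceAll, reverse, finite transducers, length, indexOf and substring. Their language has no string-number conversions, and adding these freely is known to cause undecidability.

In this paper, we determine exactly which flows of strings into conversions can be allowed. Path feasibility is \expspace-complete if all strings that are copied on their way to a conversion end in the same conversion. It is undecidable for every data flow that violates this condition. The condition is met by every program that only converts integers to strings, by programs that parse disjoint fields of a string, and by every program with a single conversion, however its argument is computed. Decidability extends to deterministic two-way transducers and context-free inputs. The procedure searches for a run of a multi-tape automaton whose output spells its own cost.
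\end{abstract}

\section{Introduction}\label{sec:intro}

Web applications receive most of their data as text, and much of this text denotes numbers: a port in a URL, a length in a header, an index in a query. Programs parse such fields, compute with the values and print the results into other strings. Symbolic execution examines a program one path at a time, and asks a solver whether some input drives the program along the path. A solver for this \emph{path feasibility problem} therefore meets the conversions $\toint$ and $\fromint$ (\texttt{str.to\_int} and \texttt{str.from\_int} in SMT-LIB) together with concatenation, sanitisers, $\length$ and $\substring$.

Decidability in this area depends on syntactic restrictions, since even word equations with length constraints have recently been proved undecidable~\cite{Gam26}. Lin and Barcel\'o~\cite{LB16} showed that straight-line constraints with concatenation, transducers and lengths are \expspace-complete. Later work added further string functions~\cite{CCH18,CHL19} and relaxed the straight-line condition to chain-freeness~\cite{AAD19}. Chen et al.~\cite{CHH20} introduced the language \slint, which has concatenation, $\replaceall$, $\reverse$, functional transducers, $\length$, $\indexof$ and $\substring$. Using cost-enriched finite automata (CEFAs), they decided its path feasibility problem in exponential space. None of these languages has conversions.

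Results on conversions are of two kinds. With concatenation and length, conversions lead to undecidability~\cite{DGH18}, even if the only other constraints are regular and linear ones~\cite{BDG21}. Solvers that support such combinations, e.g.~\cite{AAC20}, are necessarily incomplete. On the positive side, Draghici, Haase and Manea~\cite{DHM24} gave an \expspace{} procedure for regular constraints together with linear constraints on the lengths and values of string variables. The underlying arithmetic is studied further in~\cite{CMS24,Sta25}. In that fragment, however, strings cannot be transformed. This leaves the following problem: \emph{which uses of conversions can be added to \slint{} without losing decidability, and at what cost?}

The existing techniques do not answer it. Statements $x_j:=\fromint(i_j)$ with assertions $\length(x_j)>i_{j-1}$ force strings of non-elementary length, which rules out the bounded-solution argument of~\cite{LB16}. The backward propagation of~\cite{CHH20} needs additive costs, whereas the value of $y\cdot z$ involves the product of the value of $y$ and an exponential in $|z|$. The automata of~\cite{DHM24} read the digits once from left to right, and their length counters, once started, increase at every step. Lengths of transducer outputs do not behave like this, and a numeral such as $y\cdot\cT(y)$ is not produced from left to right.

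\smallskip
\noindent\emph{Contribution.}
We extend \slint{} with $\toint$, $\fromint$ and arbitrary finite transducers, and identify a condition on the data flow, called \emph{admissibility}. Every \slint{} program is admissible, and the condition does not restrict integer terms or arithmetic assertions. We prove three results.
\begin{enumerate}
\item Path feasibility of admissible programs is \expspace-complete (Theorem~\ref{thm:main}). This contains the theorem of~\cite{CHH20} and the result on string constraints of~\cite{DHM24}, with the same complexity.
\item Every data flow that is not admissible has an undecidable path feasibility problem (Theorem~\ref{thm:undec}).
\item Decidability extends to programs with deterministic two-way transducers and context-free inputs (Theorem~\ref{thm:ext}).
\end{enumerate}
The procedure first merges all conversions into one by running a part of the program backwards. Reorienting constraints in this way is in the spirit of~\cite{AAD19}. It then splits transducers along concatenations, as in~\cite{LB16}, to obtain one multi-tape automaton with costs. The main step decides whether this automaton can output the digits of its own cost vector. From~\cite{DHM24} we take the idea of eliminating counters successively, using a loop to close the gap between a count and a value. We eliminate whole subspaces of costs instead, and use only loops that leave the output unchanged. This is what allows the numeral to be built by copying.

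Section~\ref{sec:prel} fixes notation, and Section~\ref{sec:logic} defines the programs. Section~\ref{sec:dec} gives the decision procedure, Section~\ref{sec:limits} its limits and extensions, and Section~\ref{sec:conc} concludes. Deferred proofs are in the appendix.

\section{Preliminaries}\label{sec:prel}

We write $[n]$ for $\{1,\dots,n\}$ and $\norm{v}$ for the maximum norm of a vector. Logarithms are binary. A base $p\ge2$ is fixed throughout, and the alphabet $\Sigma$ contains the set of digits $D=\{0,\dots,p-1\}$.

\smallskip
\noindent\emph{Expansions.}
For $X\in\Nat^d$, let $\len(X)$ be the least $\ell\in\Nat$ with $\norm X<p^\ell$. Let $\enc X\in(D^d)^*$ be the base-$p$ expansion of $X$ with $\len(X)$ digit vectors, least significant first. Thus $\enc 0=\varepsilon$ and $p^{\len(X)}\le p\max(1,\norm X)$. We allow $d=0$, in which case the only vector has norm $0$.

\smallskip
\noindent\emph{Automata models.}
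A \emph{transducer} $\cT$ is a nondeterministic finite automaton (NFA) in which every transition reads at most one letter and writes at most one letter. We write $\cT(w)$ for the set of outputs of its accepting runs on $w$. The transducers of~\cite{CHH20} can be put into this form with linear overhead. The inverse $\cT^{-1}$ exchanges inputs and outputs. The size $|\cT|$ is the maximum of $2$ and the numbers of states and transitions.

\smallskip
\noindent\emph{Linear equations.}
Let $Au=b$ be a system of $e$ equations with integer coefficients, in which $\norm b$ and the absolute row sums of $A$ are at most $B$. Its solutions over $\Nat$ are recognised by the usual \emph{carry automaton}, which has $(2B+1)^e$ states (cf.~\cite{WB00}). It reads the digit vectors of $u$, least significant first and with any zero padding. It starts with the carry $c=-b$. On reading $a$ it replaces $c$ by $(c+Aa)/p$, which must be integral, and it accepts when $c=0$.

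\section{String-Manipulating Programs with Conversions}\label{sec:logic}

The programs of \slconv{} are given by
\[
\begin{array}{lcl}
S&::=&x:=y\cdot z\mid x:=\replaceall_{e,u}(y)\mid x:=\reverse(y)\mid x:=\cT(y)\mid\\
&&x:=\substring(y,t_1,t_2)\mid (x,x'):=\splt(y,t)\mid x:=\fromint(t)\mid\\
&&\ASSERT{\varphi}\mid S;S\\
\varphi&::=&x\in\cA\mid x\notin\cA\mid t_1\ o\ t_2\mid\varphi\vee\varphi\mid\varphi\wedge\varphi\\
t&::=&i\mid c\mid ct\mid t+t\mid\length(x)\mid\indexof_v(x,t)\mid\toint(x).
\end{array}
\]
Here $x,x',y,z$ are string variables, $i$ is an integer variable, $c\in\Int$ is written in binary, $e$ is a regular expression not matching $\varepsilon$, $u\in\Sigma^*$, $v\in\Sigma^+$, $\cA$ is an NFA, and $o\in\{=,\ne,<,\le,>,\ge\}$. Programs are in single static assignment (SSA) form: a string variable is assigned at most once, and before it is read. Unassigned string variables and all integer variables are \emph{inputs}. The language \slint{} is contained in the fragment without $\splt$, $\fromint$ and $\toint$.

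\smallskip
\noindent\emph{Semantics.}
Positions in strings start at $0$.
\begin{itemize}
\item $\replaceall_{e,u}$ replaces the leftmost longest matches of $e$ by $u$. It is computed by a transducer of exponential size~\cite{CCH18,CHH20}.
\item $x:=\cT(y)$ chooses an element of $\cT(y)$, and blocks if there is none.
\item $\substring(y,t_1,t_2)$ is the factor of length $\min(t_2,|y|-t_1)$ at position $t_1$ if $0\le t_1<|y|$ and $t_2>0$. Otherwise it is $\varepsilon$.
\item $\splt(y,t)$ is the pair $(x,x')$ with $y=x\cdot x'$ and $|x|=\min(\max(t,0),|y|)$.
\item $\indexof_v(x,t)$ is the least position $\ge t$ at which $v$ occurs in $x$, or $-1$ if there is none.
\item $\toint(x)$ is the base-$p$ value of $x$, most significant digit first, if $x\in D^+$. Otherwise it is $-1$.
\item $\fromint(t)$ is the shortest string in $D^+$ with value $t$ if $t\ge0$, and $\varepsilon$ otherwise.
\end{itemize}

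\noindent\textbf{Path feasibility problem.} Given a program $S$, decide whether some execution of $S$, on some input, reaches the end with all assertions satisfied.

\smallskip
The \emph{targets} of an assignment are the variables on its left-hand side. Its \emph{operands} are the occurrences of string variables on its right-hand side, outside integer terms. In particular, $\fromint(t)$ has no operand. Let \emph{reaches} be the least reflexive and transitive relation in which the operands of each assignment reach its targets.

\begin{definition}[Admissible programs]\label{def:adm}
A string variable is \emph{converted} if it is an argument of $\toint$ or a target of $\fromint$. An assignment is \emph{relevant} if one of its targets reaches a converted variable. The \emph{uses} of a variable are its occurrences as an operand of a relevant assignment, and one further use, its conversion, if it is converted. A variable with at least two uses is \emph{copied}. A program is \emph{admissible} if the copied variables together reach at most one converted variable.
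\end{definition}

A program without $\toint$ has no copied variable, so it is admissible. So is every program with at most one converted variable. The statement $\splt$ can be simulated by two substrings. We include it because it extracts disjoint fields with a single use of its operand.

\begin{example}
The following path reads a message of the form \emph{limit}\texttt{:}\emph{body} and escapes the body. It then builds a record that begins with its own total length.
\[
\begin{array}{l}
(f,g):=\splt(w,\indexof_{\texttt{:}}(w,0));\ (g_1,g_2):=\splt(g,1);\ y:=\cT_{\rm escape}(g_2);\\
x:=\fromint(i);\ z:=x\cdot y;\ \ASSERT{i=\length(z)\wedge\toint(f)<i}.
\end{array}
\]
The converted variables are $f$ and $x$, and no variable is copied. The path remains admissible if $f$ is parsed only after an arbitrary computation, such as $f_1:=\cT(f)$; $f_2:=f\cdot f_1$, with $\toint(f_2)$ in place of $\toint(f)$. It does not remain admissible if both $f$ and $f_2$ are parsed.
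\end{example}

\begin{theorem}\label{thm:main}
Path feasibility of admissible \slconv{} programs is \expspace-complete.
\end{theorem}

The lower bound holds without conversions~\cite{LB16}. The next section proves the upper bound.

\section{A Decision Procedure for Path Feasibility}\label{sec:dec}

We first introduce an automata model that can copy strings (Section~\ref{sec:gen}). We then decide whether such an automaton can output its own cost (Section~\ref{sec:bal}), and reduce path feasibility to this question (Section~\ref{sec:proc}).

\subsection{Cost-Enriched Generators}\label{sec:gen}

\begin{definition}[Generators]
A \emph{generator} $\cG$ of dimension $d$ is a finite automaton without input that has finitely many write-only tapes. Each transition appends at most one letter to each tape and has a cost in $\Int^d$. A \emph{run} $\rho$ is a path from an initial to a final state. Its length is $|\rho|$, and $\cost(\rho)$ is the sum of the costs of its transitions.

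A \emph{pattern} $\alpha$ is a nonempty sequence of tapes, possibly with repetitions, in which some entries are marked as reversed. The string $\alpha(\rho)$ is the concatenation of the contents of these tapes after $\rho$, reversed where marked. The generator has a designated pattern, which defines the output $\out(\rho)$. The length of this pattern is the \emph{width} of $\cG$. The size $|\cG|$ is the maximum of $d+3$, the numbers of states and transitions, and the norms of the transition costs.
\end{definition}

The CEFAs of~\cite{CHH20} correspond to generators of width one. Applying a transducer to the output does not increase the width.

\begin{lemma}\label{lem:trans}
Let $\cG$ be a generator, $\alpha$ a pattern of length $m$, and $\cT$ a transducer. There are a generator $\cG'$ of width $m$, with $m$ additional tapes and $|\cG'|\le|\cG|\,|\cT|^{5m}$, and a projection of the runs of $\cG'$ to runs of $\cG$ with the following properties. The projection preserves the cost and the contents of the old tapes, and does not increase the length. The outputs of the runs that project to $\rho$ are exactly the strings in $\cT(\alpha(\rho))$.
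\end{lemma}

A \emph{pump} is a cycle that writes nothing on the tapes of the designated pattern. Its first state is its \emph{anchor}. A pump can be inserted into any run that visits its anchor. This adds its cost and preserves the output.

\begin{definition}[Pumping bounds]
An integer $N\ge d+3$ is a \emph{pumping bound} of $\cG$ if all transition costs have norm at most $N$, and for every run $\rho$ there is a run $\sigma$ such that
\begin{itemize}
\item $\out(\sigma)=\out(\rho)$ and $|\sigma|\le N(|\out(\rho)|+1)$, and
\item $\cost(\rho)-\cost(\sigma)$ is a sum of costs of pumps of length at most $N$ whose anchors are visited by $\sigma$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:bound}
$|\cG|^2$ is a pumping bound of $\cG$.
\end{lemma}

The next lemma adapts a known normal form for Parikh images~\cite{KT10}, so that the output is kept fixed.

\begin{lemma}\label{lem:pump}
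Let $N$ be a pumping bound of $\cG$, let $H=N^{6d+3}$, and let $\rho$ be a run with $|\out(\rho)|=\ell$.
\begin{enumerate}
\item[(a)] There is a run $\sigma$ with the same output and $|\sigma|\le H(\ell+1)$ such that $\cost(\rho)=\cost(\sigma)+\sum_{t=1}^r\nu_tc_t$. Here $\nu_t\in\Nat$, and $c_1,\dots,c_r$ are linearly independent costs of pumps of length at most $N$ whose anchors are visited by $\sigma$.
\item[(b)] Some run with the same output and cost as $\rho$ has length at most $H^3(\norm{\cost(\rho)}+\ell+1)$.
\end{enumerate}
\end{lemma}

The three lemmas are proved in Appendix~\ref{app:gen}.

\subsection{Runs that Output Their Own Cost}\label{sec:bal}

\begin{definition}[Balanced runs]
A generator of dimension $d$ is \emph{numeric} if the output of every run $\rho$ has the form $\enc X$ with $X\in\Nat^d$. We then write $\val(\rho)=X$. The run is \emph{balanced} if $\val(\rho)=\cost(\rho)$.
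\end{definition}

A balanced run with a large value $X$ outputs only about $\log\norm X$ letters, so most of its cost comes from pumps. The most heavily used pumps can correct any difference between value and cost that is a sum of their costs. It therefore suffices to balance a run modulo the span of these costs, provided that a congruence holds and that the value lies far enough inside the cone they generate. We show that the latter can be expressed through the positions of leading digits, which a transducer can check. This lowers the dimension.

\begin{proposition}\label{prop:reduce}
From a numeric generator $\cG$ of dimension $d\ge1$ and width $m$, one can compute a number $K$ and finitely many numeric generators $\cG_\theta$, of width $m$ and dimension less than $d$, such that the following are equivalent.
\begin{enumerate}
\item $\cG$ has a balanced run.
\item $\cG$ has a balanced run with at most $K$ output letters, or some $\cG_\theta$ has a balanced run.
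\end{enumerate}
Both $K$ and $\log|\cG_\theta|$ are at most $(2dm)^{O(1)}\log|\cG|$.
\end{proposition}

Our generators are too large to be stored. We call $\cG$ \emph{accessible in space $b$} if $\log|\cG|\le b$, its states and transitions have names of at most $b$ bits, and there is an algorithm for the following tasks that runs in space $b$. It recognises states, initial states, final states and transitions, and it computes the endpoints, letters and cost of a transition.

\begin{proposition}\label{prop:space}
Let $\cG$ be a numeric generator of dimension $d\ge1$ and width $m$ that is accessible in space $b$. The existence of a balanced run can be decided in nondeterministic space $(2dm)^{O(d)}b^{O(1)}$.
\end{proposition}

The proofs are in Appendices~\ref{app:reduce} and~\ref{app:space}.

\subsection{The Decision Procedure}\label{sec:proc}

Let $S$ be an admissible program of size $n$. The procedure has five steps.

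\smallskip
\noindent\textbf{Step I: Selecting atoms.}
For every assertion, guess a set of its atoms whose truth implies the assertion, and assert these atoms instead.

\smallskip
\noindent\textbf{Step II: Separating strings from arithmetic.}
Let $(x,x'):=\cut(y)$ be an auxiliary assignment that chooses any factorisation $y=x\cdot x'$. For every string variable $x$, including the fresh ones below, introduce an unknown $\ell_x$ and replace $\length(x)$ by it. Rewrite the other functions as follows, treating inner terms first.
\begin{itemize}
\item Replace $\replaceall_{e,u}$ by its transducer.
\item Replace $(x,x'):=\splt(y,t)$ by $(x,x'):=\cut(y)$, and require $\ell_x=\min(\max(t,0),\ell_y)$.
\item Replace $x:=\substring(y,t_1,t_2)$ by $(y',y''):=\cut(y)$; $(x,y'''):=\cut(y'')$. Require $\ell_{y'}=t_1$ and $\ell_x=\min(t_2,\ell_y-t_1)$ if $0\le t_1<\ell_y$ and $t_2>0$, and $\ell_x=0$ otherwise.
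\item For $\indexof_v(x,t)$, add $(x',x''):=\cut(x)$ with $\ell_{x'}=\min(\max(t,0),\ell_x)$, and guess one of two cases. Either assert $x''\notin\Sigma^*v\Sigma^*$ and replace the term by $-1$. Or add $(z,z'):=\cut(x'')$, assert $z\in\Sigma^*v\setminus\Sigma^*v\Sigma^+$, and replace the term by $\ell_{x'}+\ell_z-|v|$.
\item For $\toint(x)$, either assert $x\notin D^+$ and replace the term by $-1$, or assert $x\in D^+$ and replace the term by an unknown $u_x$.
\item For $x:=\fromint(t)$, delete the assignment, so that $x$ becomes an input. Either require $t<0$ and $x=\varepsilon$, or require $u_x=t$ and $x\in\{0\}\cup(D\setminus\{0\})D^*$.
\end{itemize}
Turn every regular condition on a variable $x$ into an assignment $x':=\cT(x)$, where $x'$ is fresh and $\cT$ is the identity on the required language. The arithmetic conditions form a Boolean combination of linear constraints. Guess truth values for its atoms that satisfy it. Using slack variables, and differences for the integer inputs, write the result as a system $\Phi$ of linear equations over $\Nat$.

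We are left with $\Phi$ and a program $P$ of concatenations, cuts, reversals and transducers. Let $x_1,\dots,x_d$ be its string variables. From now on the converted variables are those for which an unknown $u_x$ was introduced. Then $S$ is feasible if and only if, for some guesses,
\begin{quote}
$(\ast)$ $P$ has an execution for which $\Phi$ has a solution with $\ell_x=|x|$ for all $x$, and $u_x=\toint(x)$ for all converted $x$.
\end{quote}
The program $P$ is admissible. Indeed, dropping conversions only removes uses, the two cuts for a substring use each of their operands at most once, and all other new assignments are irrelevant. Let $y_0,\dots,y_r$ be the converted variables, numbered so that the copied variables reach none of $y_1,\dots,y_r$. If there is no converted variable, we first add a fresh input $y_0\in D^+$ as one.

\smallskip
\noindent\textbf{Step III: Merging the conversions.}
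Let $U$ be the set of variables reached from a copied variable. Call a relevant assignment \emph{forward} if it has an operand in $U$, and \emph{backward} otherwise. Targets of forward assignments lie in $U$. The operands of backward assignments and the variables $y_1,\dots,y_r$ lie outside $U$. Hence
\begin{quote}
$(\dagger)$ each of these variables has exactly one use, and none is the target of a forward assignment.
\end{quote}
Let $\cT_\Phi$ be the following transducer. It reads a nonempty string of digits of $u_{y_0}$, least significant first, and continues with zeros when the input ends. It guesses the digits of all other unknowns and checks $\Phi$ with the carry automaton. It writes the digit vectors of $(u_{y_1},\dots,u_{y_r},\ell_{x_1},\dots,\ell_{x_d})$. For $j\in[r]$, let $\cT_j$ map such an output to every nonempty digit string that denotes $u_{y_j}$, least significant digit first. It copies one component, and adds or drops final zeros. Let $\cT_{\rm out}$ similarly map the output to $\enc{(\ell_{x_1},\dots,\ell_{x_d})}$.

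Form a program $P'$ from the following parts, where nested expressions abbreviate several assignments and $z_\Phi,z_{\rm out}$ are fresh.
\begin{enumerate}
\item The forward assignments, in their original order.
\item $z_\Phi:=\cT_\Phi(\reverse(y_0))$; $z_{\rm out}:=\cT_{\rm out}(z_\Phi)$; and $y_j:=\reverse(\cT_j(z_\Phi))$ for $j\in[r]$.
\item The inverses of the backward assignments, in reverse order. Concatenation and $\cut$ are inverse to each other, $\reverse$ is its own inverse, and the inverse of $x:=\cT(y)$ is $y:=\cT^{-1}(x)$.
\item The irrelevant assignments, in their original order.
\end{enumerate}
The program $P'$ is in SSA form. By $(\dagger)$, the variables of $P$ assigned in parts 2 and 3 are assigned once, differ from $y_0$, and do not occur in part 1. An inverse in part 3 reads the targets of the original assignment. Each of these is one of $y_1,\dots,y_r$, or an operand of a later backward assignment, or is not assigned in $P'$ at all. Finally, the targets in part 4 do not occur in parts 1 to 3.

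Parts 1, 3 and 4 impose the same relations on $x_1,\dots,x_d$ as $P$. Part 2 says that $\Phi$ has a solution with $u_{y_j}=\toint(y_j)$ for all $j$, and that $z_{\rm out}$ is the expansion of its length unknowns. So $(\ast)$ holds if and only if $P'$ has an execution with
\begin{equation}\label{eq:self}
z_{\rm out}=\enc{(|x_1|,\dots,|x_d|)}.
\end{equation}

\noindent\textbf{Step IV: Building a generator.}
Replace each $\cut$ by three transducers. The first inserts one marker anywhere, and the other two extract the parts before and after it. We construct a generator and patterns $\alpha_x$ such that the tuples $(\alpha_x(\rho))_x$, for all runs $\rho$, are exactly the valuations reached by executions of $P'$.

Start with one state, one tape for each input, and one loop for each tape and letter of $\Sigma$. The pattern of an input is its tape. Now process the assignments in order. For a concatenation, concatenate the patterns. For a reversal, reverse the pattern and flip its marks. For $x:=\cT(y)$, apply Lemma~\ref{lem:trans} to $\alpha_y$ and $\cT$, and let $\alpha_x$ be the new designated pattern.

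At the end, designate $\alpha_{z_{\rm out}}$. Define the $j$th component of the cost of a transition as the number of entries of $\alpha_{x_j}$ whose tape receives a letter. The resulting generator $\cG$ is numeric, and the cost of a run is $(|x_1|,\dots,|x_d|)$. Its balanced runs therefore correspond to the executions satisfying~\eqref{eq:self}.

\smallskip
\noindent\textbf{Step V: Searching for a balanced run.}
Apply Proposition~\ref{prop:space} to $\cG$.

\smallskip
\noindent\emph{Complexity analysis.}
The program $P'$ has $O(n)$ assignments, so $d=O(n)$. Its transducers have size $2^{n^{O(1)}}$ and can be stored explicitly. Each assignment at most doubles the maximal pattern length, so all patterns have length $2^{O(n)}$. By Lemma~\ref{lem:trans}, $\log|\cG|=2^{O(n)}$. A state or transition produced by that lemma is a tuple, consisting of one state or transition of the previous generator and $2^{O(n)}$ states or transitions of the transducer. It can be examined by recursion of depth $O(n)$. Hence $\cG$ is accessible in space $2^{O(n)}$, and Step V needs nondeterministic space $2^{O(n^2)}$. Savitch's theorem completes the proof of Theorem~\ref{thm:main}.

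\begin{remark}
Unlike the bound in~\cite{CHH20}, this one does not need functional transducers. For concatenation, reversal, transducers and lengths without conversions, this was already known~\cite{LB16,CHL19}.
\end{remark}

\section{Limits and Extensions}\label{sec:limits}

\subsection{Admissibility Is Necessary}

A \emph{variant} of a program $S$ is a program with the same converted variables that arises from $S$ by changes of three kinds. One may replace $\reverse$, $\replaceall$, $\substring$ or a transducer by any transducer. One may pass an operand through an additional transducer. And one may change integer terms and assertions freely. The variants of $S$ thus share its data flow, and they are admissible if $S$ is.

\begin{theorem}\label{thm:undec}
For every fixed program $S$ that is not admissible, path feasibility is undecidable for the variants of $S$.
\end{theorem}

\begin{proof}
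Let morphisms $g,h:\Lambda^*\to\{0,1\}^*$ be an instance of the Post Correspondence Problem. Let $\cT$ relate $1g(w)$ to $1h(w)$ for all $w\in\Lambda^+$. The instance is solvable if and only if $s\in\cT(s)$ for some $s$. Note that strings in $1\{0,1\}^*$ are determined by their values.

A \emph{route} is a path that leads from a variable to a conversion. It leaves each of its variables through a use, and after an assignment it continues from one of the targets. Every use begins some route. A \emph{fork} is a pair of routes that leave the same variable $x$ through different uses; this $x$ is copied. We will choose forks of minimal total length among those with the required end points. In such a fork, the routes leave every common variable other than $x$ through the same use, since otherwise their remainders would form a shorter fork. So after $x$ they can meet only at a concatenation, and part only at a $\splt$.

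We first show how a minimal fork transports two strings. Replace all unary string operations by the identity transducer. For assignments off the routes, pass every operand through the transducer with relation $\Sigma^*\times\Sigma^*$, and use fresh integer inputs as arguments of $\splt$ and $\fromint$. These assignments never block, and $x$ can take any value $s\in1\{0,1\}^*$. At least one route begins with an operand. Pass this operand through $\cT$, obtaining a string $s'$, and assert $|s'|=|s|$. In assignments on the routes, erase all operands that neither route uses. At a $\splt$ where the routes part, split at position $\length(x)$. At any other $\splt$ on a route, split at the beginning or the end, so that the whole string follows the route.

By induction along the routes, they carry $s$ and $s'$, in some order, while they are apart. While they run together, they carry $ss'$ or $s's$. We drop the original assertions, and keep each converted variable $y$ converted by asserting $\toint(y)\ge-1$. There are two cases.

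Suppose that some copied variable reaches two converted variables. Then it has a fork whose routes end at different converted variables: if the two given routes begin with the same use, a route through another use can replace one of them. Take a minimal fork with two different end points $y,y'$, and assert $\toint(y)=\toint(y')$. The variant is feasible if and only if $s=s'$ is possible.

Otherwise each copied variable reaches exactly one converted variable. As $S$ is not admissible, there are converted variables $y\ne y'$, a minimal fork from some $x$ with both routes ending at $y$, and a minimal fork from some $x'$ with both routes ending at $y'$. Since $x$ does not reach $y'$ and $x'$ does not reach $y$, the forks share no variable or assignment, and neither passes through the assignment that defines the start of the other. Treat both forks as above, with the identity in place of $\cT$ in the second. Then $y$ holds $ss'$ or $s's$, and $y'$ holds $s''s''$, where $s''$ is the value of $x'$. Assert $x'\in1\{0,1\}^*$, $\length(x')=\length(x)$ and $\toint(y)=\toint(y')$. Again the variant is feasible if and only if $s=s'$ is possible. \qed
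\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:undec} classify all data flows. For example, the two-statement flow in $x:=\fromint(i)$; $y:=\cT(x)$; $\ASSERT{\toint(y)=i}$ is already undecidable.

\subsection{Two-Way Transducers and Context-Free Inputs}

Deterministic two-way transducers compute the regular, or MSO-definable, string functions~\cite{EH01}. They can, for instance, duplicate or reverse every field of a list. Context-free grammars describe structured inputs such as nested documents.

An \emph{extended program} may contain assignments $x:=\mathcal M(y)$, where $\mathcal M$ is a deterministic two-way transducer. It may also restrict each input string variable to one context-free language. In Definition~\ref{def:adm}, we then also count as copied every operand of a relevant two-way assignment, and every input with a context-free restriction.

\begin{theorem}\label{thm:ext}
Path feasibility of admissible extended programs is decidable.
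\end{theorem}

The proof, in Appendix~\ref{app:ext}, replaces generators by multiple context-free grammars and reuses the dimension reduction. We do not obtain an elementary bound in this case.

\section{Conclusion}\label{sec:conc}

We have added string-number conversions to the straight-line programs of Chen et al. For admissible data flows, path feasibility keeps its exponential space complexity, which is optimal. For every other data flow it is undecidable. The decision procedure also extends to two-way transducers and context-free inputs, where the exact complexity remains open. Our results assume that all conversions use the same base, and the procedure has not been implemented.

\appendix

\section{Proofs of Lemmas~\ref{lem:trans}--\ref{lem:pump}}\label{app:gen}

\noindent\emph{Proof of Lemma~\ref{lem:trans}.}
We run one copy of $\cT$ for each entry of $\alpha$. A state of $\cG'$ consists of a state of $\cG$, guessed states $s_0,\dots,s_m$ of $\cT$ that never change, and the current states of the $m$ copies. Here $s_0$ must be initial and $s_m$ final. If entry $j$ is not reversed, copy $j$ must go from $s_{j-1}$ to $s_j$. If it is reversed, the copy follows transitions backwards, from $s_j$ to $s_{j-1}$. Copy $j$ writes on the $j$th new tape. The new pattern lists the new tapes, with the marks of $\alpha$.

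There are two kinds of transitions. In the first, $\cG$ takes a transition, with its cost, and every copy whose tape receives a letter takes a transition reading that letter. In the second, which has cost $0$, a single copy takes a transition that reads $\varepsilon$. The projection keeps the transitions of $\cG$.

The paths of the copies in a run of $\cG'$ join up to an accepting run of $\cT$ on $\alpha(\rho)$, and the new pattern spells its output. Conversely, an accepting run of $\cT$ on $\alpha(\rho)$ can be cut into $m$ paths, one for each entry. Each can be synchronised with $\rho$ independently of the others.

There are at most $|\cG||\cT|^{2m+1}$ states and $|\cG||\cT|^{2m+1}(2^m+m)$ transitions. Both numbers are at most $|\cG||\cT|^{5m}$. \qed

\medskip
\noindent\emph{Proof of Lemma~\ref{lem:bound}.}
Let $\ell=|\out(\rho)|$. At most $\ell$ transitions of $\rho$ write on a tape of the designated pattern. Cut $\rho$ before and after each of them, and at the first visit of each state. Apart from these transitions, this leaves at most $\ell+|\cG|$ segments. Delete simple cycles from each segment until it is a simple path. The deleted cycles are pumps of length at most $|\cG|$. The remaining run $\sigma$ visits every state of $\rho$, since the end points of segments are kept. Its length is at most $\ell+(\ell+|\cG|)(|\cG|-1)\le|\cG|^2(\ell+1)$. \qed

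\medskip
We need some linear algebra. Let $N\ge d+3$. A determinant of order $j\le d$ with entries of absolute value at most $N^2$ has absolute value at most $j!N^{2j}\le N^{3j}$.

Let $c_1,\dots,c_s\in\Int^d$ be linearly independent, with $s\ge1$ and norms at most $N^2$. Complete them by unit vectors to the columns of an invertible matrix $M$, and put $\Delta=|\det M|$. Let $\mu$ consist of the first $s$ rows of the integer matrix $\Delta M^{-1}$, and $\lambda$ of its other $d-s$ rows. Then $1\le\Delta\le N^{3d}$, and all absolute row sums of $\mu$ and $\lambda$ are at most $N^{3d}$. For all vectors $v$ and $\nu=(\nu_1,\dots,\nu_s)$,
\begin{equation}\label{eq:dual}
v=\sum_{t=1}^s\nu_tc_t\quad\Longleftrightarrow\quad\lambda v=0\ \text{ and }\ \mu v=\Delta\nu.
\end{equation}
We call $(\Delta,\lambda,\mu)$ a \emph{dual system} for $c_1,\dots,c_s$. We use the same name after changing the signs of some rows of $\lambda$, which preserves all these properties.

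\medskip
\noindent\emph{Proof of Lemma~\ref{lem:pump}.}
(a) Take a run $\sigma_0$ as in the definition of a pumping bound. Let $C$ be the set of costs of pumps of length at most $N$ whose anchors are visited by $\sigma_0$. These vectors have norm at most $N^2$, so $|C|\le(2N^2+1)^d\le N^{3d}$. Fix an order on $C$, and write $\cost(\rho)-\cost(\sigma_0)=\sum_{c\in C}\nu_cc$ with $(\nu_c)\in\Nat^C$ lexicographically least.

The vectors $c$ with $\nu_c\ge N^{3d}$ are linearly independent. Otherwise Cramer's rule, applied to a minimal dependent subset, gives a nontrivial integer relation among them with coefficients of absolute value at most $N^{3d}$. Choose its sign so that its first nonzero coefficient is positive. Subtracting it from $(\nu_c)$ gives a smaller representation in $\Nat^C$, a contradiction.

For each other $c$, insert a pump of cost $c$ into $\sigma_0$ exactly $\nu_c$ times. The resulting run $\sigma$ has length at most $N(\ell+1)+N^{6d+1}\le H(\ell+1)$.

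(b) Let $v=\cost(\rho)$, and take the decomposition from (a). By~\eqref{eq:dual},
\[
\nu_t\le N^{3d}\norm{v-\cost(\sigma)}\le N^{3d+1}H(\norm v+\ell+1).
\]
Insert the $t$th pump $\nu_t$ times into $\sigma$, for every $t$. The resulting run has the required output and cost. Its length is at most $(H+dN^{3d+2}H)(\norm v+\ell+1)$, and the first factor is at most $2H^2\le H^3$. \qed

\section{Proof of Proposition~\ref{prop:reduce}}\label{app:reduce}

Let $N$ be a pumping bound of $\cG$ and $H=N^{6d+3}$. Apart from the size estimates in its last paragraph, the proof uses only three properties of generators.
\begin{enumerate}
\item[(P1)] Pumps can be inserted at their anchors, and a pumping bound is computable. Lemma~\ref{lem:pump} follows from this.
\item[(P2)] A transducer can be applied to the output, with a projection of runs that preserves costs and does not increase lengths (Lemma~\ref{lem:trans}).
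\item[(P3)] One can restrict a generator to the runs that visit given states and whose cost satisfies given congruences, and apply an integer matrix to all costs. This is a product construction, and it preserves the lengths of runs.
\end{enumerate}

\paragraph{The generators $\cG_\theta$.}
A \emph{choice} $\theta$ consists of
\begin{itemize}
\item a number $s\in[d]$, and the anchors $q_1,\dots,q_s$ and costs $c_1,\dots,c_s$ of $s$ pumps of length at most $N$, the costs being linearly independent;
\item a dual system $(\Delta,\lambda,\mu)$ for $c_1,\dots,c_s$, and a vector $\xi\in\{0,\dots,\Delta-1\}^s$.
\end{itemize}
There are finitely many choices. For $j\in\Nat$, call a run $\rho$ of $\cG$ with value $X$ \emph{$j$-good} for $\theta$ if the following hold.
\begin{enumerate}
\item[(G1)] $\rho$ visits $q_1,\dots,q_s$, and $\mu\,\cost(\rho)\equiv\xi\pmod\Delta$.
\item[(G2)] $Y=\lambda X$ lies in $\Nat^{d-s}$, and $\mu X=\Delta Z+\xi$ for an integer vector $Z$ with $Z_t\ge p^{\len(Y)+j}$ for all $t\in[s]$.
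\end{enumerate}
Let $\#$ be a new letter. There is a transducer $\mathcal R$ that maps $\enc X$ to exactly the strings $\enc Y\#^j$ for which (G2) holds. It reads the digits of $X$, continuing with zeros when they end. It guesses the digits of $Y$ and $Z$, and checks $\lambda X=Y$ and $\mu X=\Delta Z+\xi$ with the carry automaton. It passes through three phases.
\begin{itemize}
\item In the first, it writes the digit vectors of $Y$. The last one, if there is any, must be nonzero. All later digit vectors of $Y$ must be zero.
\item In the second, it writes one $\#$ for each position.
\item In the third, it writes nothing, and checks that every $Z_t$ has a nonzero digit in this phase.
\end{itemize}

Use (P3) to impose (G1) and multiply all costs by $\lambda$. Then apply $\mathcal R$ by (P2). Call the result $\cG_\theta^\#$. Each of its runs projects to a run $\rho$ of $\cG$ that is no longer and is $j$-good for some $j$. It has cost $\lambda\,\cost(\rho)$ and output $\enc{\lambda\,\val(\rho)}\#^j$. Conversely, every pair $(\rho,j)$ with $\rho$ $j$-good arises in this way.

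Let $N'$ be a common pumping bound of all $\cG^\#_\theta$, and let $H'=(N')^{6d+3}$. Only now do we fix the number of letters $\#$. Choose $k\in\Nat$ with
\begin{equation}\label{eq:k}
2^k\ge N^{3d+1}(H')^3(k+2).
\end{equation}
Obtain $\cG_\theta$ from $\cG_\theta^\#$ by applying a transducer that checks that there are exactly $k$ letters $\#$ and erases them. Then $\cG_\theta$ is numeric of dimension $d-s$. Finally, put
\[
\Theta=2H^3p^{k+1},\qquad E=H^2(2\Theta)^d,\qquad K=\lceil2\log(4E)\rceil.
\]

\paragraph{From 2 to 1.}
Suppose that $\cG_\theta$ has a balanced run, with value $Y$. Then $\cG_\theta^\#$ has a run with output $\enc Y\#^k$ and cost $Y$. By Lemma~\ref{lem:pump}(b), it has such a run of length at most
\[
(H')^3(\norm Y+\len(Y)+k+1)\le(H')^3(k+2)\,p^{\len(Y)}.
\]
Let $\rho$ be the projection of this short run to $\cG$. It is $k$-good. Put $X=\val(\rho)$ and $v=X-\cost(\rho)$. Then $\lambda v=Y-Y=0$, and $\mu v\equiv0\pmod\Delta$ by (G1) and (G2). For each row $\mu_t$ of $\mu$, inequality~\eqref{eq:k} and (G2) give
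\[
|\mu_t\,\cost(\rho)|\le N^{3d+1}|\rho|\le p^{\len(Y)+k}\le Z_t\le\mu_tX.
\]
So $\mu v=\Delta\nu$ for some $\nu\in\Nat^s$, and $v=\sum_t\nu_tc_t$ by~\eqref{eq:dual}. The run $\rho$ visits every $q_t$. Inserting the $t$th pump $\nu_t$ times keeps the value $X$ and changes the cost to $X$. Hence $\cG$ has a balanced run.

\paragraph{From 1 to 2.}
Let $\rho$ be a balanced run with value $X$, and let $\ell=\len(X)$. By Lemma~\ref{lem:pump}(a),
\[
X=\cost(\sigma)+\sum_{t=1}^r\nu_tc_t,
\]
where $r\le d$, $\val(\sigma)=X$ and $|\sigma|\le H(\ell+1)$. Number the pumps so that $\nu_1\ge\dots\ge\nu_r$, and put $\nu_{r+1}=0$. For $0\le s\le r$, let $\sigma_s$ be $\sigma$ with the $t$th pump inserted $\nu_t$ times for every $t>s$. Put
\[
w_s=\cost(\sigma_s)=X-\sum_{t\le s}\nu_tc_t,\qquad g_s=\nu_{s+1}+\ell+1.
\]
Then
\begin{equation}\label{eq:w}
\norm{w_s}\le NH(\ell+1)+dN^2\nu_{s+1}\le H^2g_s.
\end{equation}

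Suppose first that $\nu_s\ge\Theta g_s$ for some $s\in[r]$. Form a choice $\theta$ from the first $s$ pumps. Choose the signs in $\lambda$ so that $Y=\lambda X\ge0$, and let $\xi$ be the residue of $\mu w_s$ modulo $\Delta$. Then $\sigma_s$ satisfies (G1). By~\eqref{eq:dual}, we have $Y=\lambda w_s$ and $\mu_tX=\mu_tw_s+\Delta\nu_t$ for $t\in[s]$. By~\eqref{eq:w}, both $\norm Y$ and $\norm{\mu w_s}$ are at most $H^3g_s$. Hence $p^{\len(Y)}\le pH^3g_s$, and $\mu X=\Delta Z+\xi$ with
\[
Z_t=\nu_t+\lfloor\mu_tw_s/\Delta\rfloor\ge(\Theta-H^3)g_s\ge p^{k+1}H^3g_s\ge p^{\len(Y)+k}.
\]
So $\sigma_s$ is $k$-good. It gives a run of $\cG_\theta$ with value $Y$ and cost $\lambda w_s=Y$, which is balanced.

Suppose now that $\nu_s<\Theta g_s$ for all $s\in[r]$. Then $g_{s-1}=\nu_s+\ell+1\le2\Theta g_s$ for all these $s$. Since $g_r=\ell+1$ and $X=w_0$, inequality~\eqref{eq:w} gives $\norm X\le E(\ell+1)$. If $\ell\ge1$, then
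\[
2^{\ell-1}\le\norm X\le E(\ell+1)\le E\,2^{\ell/2+1}.
\]
Thus $\ell\le K$, and $\rho$ itself has at most $K$ output letters.

\paragraph{Sizes.}
Take $N=|\cG|^2$. The product for (G1) stores a subset of $[s]$ and $s$ residues modulo $\Delta\le N^{3d}$, so it has size $N^{O(d^2)}$. The transducer $\mathcal R$ checks $d$ equations with absolute row sums at most $2N^{3d}$, so it also has size $N^{O(d^2)}$. By Lemmas~\ref{lem:trans} and~\ref{lem:bound}, we can take $\log N'=O(d^2m\log N)$. Then~\eqref{eq:k} holds for some $k=O(d^3m\log N)$, which gives $K=O(d^4m\log N)$. The last transducer has size $O(k+p^d)$, so $\log|\cG_\theta|=O(d^2m^2\log N)$. Both applications of Lemma~\ref{lem:trans} preserve the width. \qed

\section{Proof of Proposition~\ref{prop:space}}\label{app:space}

The algorithm maintains a current generator and an upper bound on its size. From this bound it computes $N$, $H$, $k$ and $K$ as in Appendix~\ref{app:reduce}. It then nondeterministically takes one of two actions. In dimension $0$ only the first is available, with $K=0$.
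\begin{enumerate}
\item Guess $X$ with $\len(X)\le K$. Guess a run of length at most $H^3(\norm X+K+1)$, one transition at a time. Store only its state, length and cost, and the tapes of the designated pattern, rejecting if one of these tapes exceeds $K$ letters. Accept if the output is $\enc X$ and the cost is $X$.
\item Guess a choice $\theta$. Verify each of its pumps one transition at a time, keeping only the anchor and the cost. Continue with $\cG_\theta$.
\end{enumerate}
Correctness follows from Proposition~\ref{prop:reduce} and Lemma~\ref{lem:pump}(b).

There are at most $d$ rounds of the second kind. The width remains $m$, and each round multiplies the logarithm of the size bound by $(2dm)^{O(1)}$. So $k$, $K$ and the bit lengths of all stored numbers are at most $(2dm)^{O(d)}b$.

The generators $\cG_\theta$ are never written down. A state or transition of $\cG_\theta$ is named by one of the previous generator, together with the data for (G1) and $O(m)$ states or transitions of the two transducers. All names therefore have $(2dm)^{O(d)}b$ bits. To examine such a name, we make recursive calls for the previous generator and do arithmetic on the other components. Each of the at most $d$ levels of recursion adds space polynomial in the length of names. The total is $(2dm)^{O(d)}b^{O(1)}$. \qed

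\section{Proof of Theorem~\ref{thm:ext}}\label{app:ext}

Steps I to III apply unchanged. The operand of a relevant two-way assignment lies in $U$, so such an assignment is never inverted. An input with a context-free restriction lies in $U$, so it remains an input of $P'$. It remains to decide whether $P'$ has an execution satisfying~\eqref{eq:self}.

\paragraph{Grammars.}
A \emph{multiple context-free grammar}~\cite{SMFK91} has nonterminals that derive tuples of strings, of a fixed arity for each nonterminal. We allow arity $0$. Its rules have the form
\[
A(t_1,\dots,t_a)\leftarrow B_1(\bar x_1),\dots,B_e(\bar x_e).
\]
The variables on the right are distinct, the $t_i$ are strings of terminals and these variables, and each variable occurs at most once in $t_1\cdots t_a$. We use the following known facts. The languages of these grammars include the context-free languages, and are effectively closed under concatenation and finite transducers~\cite{SMFK91}. They are also effectively closed under deterministic two-way transducers~\cite{ERS80,Wei92}. (In an accepting run, such a transducer enters a factor at most once from each side in each state, so each component can be replaced by the outputs of these visits.)

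We give each rule a cost in $\Int^d$, and treat a grammar as a generator. Its states are the nonterminals, and its runs are the derivation trees from start symbols of arity at most one. The length of a run is its number of nodes, and its output is the derived string.

Call a grammar \emph{normal} if, in every rule, no $t_i$ is empty, every variable occurs exactly once in $t_1\cdots t_a$, and the variables of each $\bar x_j$ occur there in their order. All derived components are then nonempty. Every grammar can be made normal without changing the shapes, costs or outputs of its derivations. To do so, annotate each nonterminal with the set of its empty components, and with the list of its nonempty components that reach the output, in their order there. These annotations can be checked rule by rule. Keep only the listed components. We normalise after every construction below.

\paragraph{From programs to grammars.}
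Encode a valuation as the list of its values, with separators. The input valuations form a context-free language. An assignment is simulated by a deterministic two-way transducer that appends a field computed from the operands. For $\cut$ and for one-way transducers, this is followed by a finite transducer acting on the new field. A last two-way transducer maps a valuation to $z_{\rm out}\,a_1^{|x_1|}\cdots a_d^{|x_d|}$, where $a_1,\dots,a_d$ are new letters. We thus obtain a normal grammar for the set of these strings.

Erase the letters $a_j$ from the rules, and let the $j$th cost component of a rule be the number of letters $a_j$ erased from it. The result is numeric, and it has a balanced run if and only if $P'$ has an execution satisfying~\eqref{eq:self}.

\paragraph{Property (P1).}
A \emph{pump} is a derivation tree with one hole, whose rules contain no terminals and whose root and hole carry the same nonterminal, its anchor. In a normal grammar, a subtree without terminals has arity $0$. A pump therefore turns $a$ nonempty strings into $a$ nonempty strings by concatenation, using each exactly once and in order. So it acts as the identity, and inserting or deleting it preserves the output.

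Let the grammar have $\kappa$ nonterminals, and consider a derivation with $\ell$ output letters. Mark the at most $\ell$ nodes whose rules contain terminals, the root, and one node for each nonterminal that occurs. Mark also the lowest common ancestors of marked nodes. This gives at most $2(\ell+\kappa+1)$ marked nodes. Each connected piece of unmarked nodes is a child subtree of a marked node, has no terminals, and has at most one hole.

We shrink each piece by deleting pumps. If it has a hole-free subtree with a path of more than $\kappa$ nodes, take a minimal such subtree. A nonterminal repeats on its longest path, which gives a pump to delete. When no such subtree remains, any $\kappa+1$ consecutive nodes on the path to the hole give a pump to delete. The sizes of the deleted pumps and of the final pieces are bounded by a number computable from the grammar. The marked nodes are kept, so all anchors are still visited, and the remaining derivation has size linear in $\ell+1$. This yields a computable pumping bound.

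\paragraph{Properties (P2) and (P3).}
For (P2), annotate every component with the states of the transducer at its two ends. Replace each terminal by a new nonterminal that derives the outputs of the paths reading this terminal between two guessed states. Add a similar nonterminal for paths reading $\varepsilon$ when the derived string is empty. The new rules have cost $0$, and removing their nodes gives the projection. For (P3), annotate each nonterminal with the set of required anchors that occur in its subtree and with the residues of the cost of that subtree. Both are computed bottom-up.

\paragraph{The algorithm.}
By (P1) to (P3), the equivalence in Proposition~\ref{prop:reduce} holds for grammars, with computable $K$ and $\cG_\theta$. By Lemma~\ref{lem:pump}(b), the existence of a balanced run with at most $K$ output letters can be decided by listing the derivations up to a computable size. This includes the case of dimension $0$. Induction on the dimension completes the proof. \qed

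\end{document}
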